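\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,slashed}
\numberwithin{equation}{section}
\newcommand{\Q}{\widetilde{Q}}
\newcommand{\Z}{\widetilde{Z}}
\newcommand{\ga}{\widetilde{\gamma}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\MS}{\ensuremath{\overline{\mathrm{MS}}}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}

\begin{document}

\begin{center}
\LARGE Chromomagnetic interaction in HQET\\ beyond three loops
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The part of the HQET chromomagnetic anomalous dimension linear in $C_A$ is expressed, to all orders in $\alpha_s$, via the abelian parts of the heavy-quark field anomalous dimension, the $\beta$ function and the unpolarized Bjorken sum rule at the critical point.
This relation completes the four-loop terms linear in $C_A$, gives two new five-loop terms, and sums the terms $C_A C_F (T_F n_f)^{L-2}\alpha_s^L$ for all $L$.
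Terms with higher powers of $C_A$ or with higher group invariants are not obtained.
\end{abstract}

\section{Chromomagnetic operator}
\label{SecOp}

We study the spin-dependent operator
$\widetilde{O}_m=\frac12\overline{\Q}G_{\mu\nu}\sigma^{\mu\nu}\Q$
of the HQET Lagrangian, in the presence of $n_f$ massless flavours.
The \MS{} conventions are those of the lectures~\cite{Lect}: $d=4-2\epsilon$ and
\begin{equation}
\widetilde{O}_m^0=\Z_m\widetilde{O}_m\,,\quad
\ga_m=\frac{d\log\Z_m}{d\log\mu}\,,\quad
a_s=\frac{\alpha_s}{4\pi}\,,\quad
\frac{d\log a_s}{d\log\mu}=-2\epsilon-2\beta(a_s)\,.
\label{conv}
\end{equation}
Those lectures present $\ga_m$ at one~\cite{EH} and two~\cite{ABN} loops.
The three-loop term was found later~\cite{GMPS}.
Beyond three loops, the only results known to us are the terms $C_A(T_Fn_f)^{L-1}a_s^L$~\cite{GN}.

Colour factors are reduced in the standard way~\cite{RSV} to $C_F$, $C_A$, $T_Fn_f$ and higher invariants, such as $d_F^{abcd}d_F^{abcd}$.
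The \emph{abelian part} of a series is what remains when $C_A$ and the higher invariants are set to zero.
From now on, $\beta$ and the Landau-gauge anomalous dimension $\ga_Q$ of the heavy-quark field stand for their abelian parts.
The abelian part of $\ga_m$ vanishes, and we write
\begin{equation}
\ga_m=C_A\,\gamma(a_s)+\mathcal{O}(C_A^2)+(\text{higher invariants})\,.
\label{defgamma}
\end{equation}
According to~\cite{GMPS},
\begin{equation}
\gamma=2a_s-\tfrac{52}{9}T_Fn_f\,a_s^2
+\left[\left(32\zeta_3-\tfrac{98}{3}\right)C_FT_Fn_f-\tfrac{16}{9}(T_Fn_f)^2\right]a_s^3+\cdots
\label{known}
\end{equation}
Our aim is the formula~(\ref{main}), which gives $\gamma$ to all orders.
The series~(\ref{known}) is not used in its derivation, and will serve as a check.

We work in Euclidean space, with the coupling absorbed into the gluon field: $D_\mu=\partial_\mu-iA_\mu$.
We also use the abbreviations
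\begin{equation*}
\lambda=\frac d2-1\,,\qquad \int_p=\int\frac{d^dp}{(2\pi)^d}\,.
\end{equation*}
The static quark is the Wilson line $W=P\exp i\int A_0\,dt$ at $\vec x=0$.
Its spin is a spectator, so that $\widetilde{O}_m$ amounts to an insertion of $G_{ij}(0)$ into this line.
We use the background field method~\cite{Ab}, with a weak constant chromomagnetic field
$\Ab_\mu=\frac12x_\nu\Gb_{\nu\mu}$, $\Gb_{0i}=0$.
This potential vanishes on the line.
To first order in the field,
\begin{equation}
\frac{\langle W[G_{ij}(0)]\rangle}{\langle W\rangle}=\Z_m\,\Gb_{ij}\times(\text{finite})\,.
\label{ratio}
\end{equation}

\section{Colour factors}
\label{SecCol}

First we find the diagrams which contribute to $\gamma$.
In the reduction of a colour factor, each trace is rewritten via symmetrized traces and structure constants.
A symmetrized trace with more than two indices either survives in a higher invariant, or has pairs of its indices joined by two-point subgraphs.
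The latter lowers its rank and produces $C_F$.
If $C_A$ is counted as two structure constants, their number never decreases during the reduction.
Hence $\gamma$ comes from terms with exactly two of them.

Regard the insertion of $G_{ij}$ as a small change of the exponent in $W$.
Then~(\ref{ratio}) is the variation of $\log\langle W\rangle$.
By the non-abelian exponentiation theorem~\cite{Exp}, this logarithm contains only colour graphs which stay connected when the heavy line is erased.
Now close the heavy line into a trace, using the generator of the external gluon.
Because of the connectedness, no two-point subgraph is available to lower the rank of a symmetrized heavy trace.

Suppose that $k$ gluons end on the heavy line, the commutator in $G_{ij}$ being counted as two.
In the trace of the $k+1$ generators we then need only the term made of $T_F$ and $k-1$ structure constants.
Therefore $k\le3$.
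The case $k=1$ is the tree diagram, and two cases remain.
\begin{itemize}
\item At $k=3$, the rest of the diagram must be free of structure constants.
A connected four-gluon function of this kind either produces higher invariants, or is totally symmetric in colour and is annihilated by the structure constants of the heavy trace.
So the external gluon is attached directly, and the other two are joined by the abelian part of the full propagator.
\item At $k=2$, two such propagators lead to a proper three-gluon vertex containing a single structure constant.
\end{itemize}

A gluon self-energy without structure constants and higher invariants is a quark loop carrying both legs, with any number of gluon lines running across it.
Each of these lines gives $C_F$, and may contain self-energies of the same kind.
The required three-gluon vertex is the tree vertex plus the same dressed loop with three legs.
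Both are generated by
\begin{equation}
\Gamma[A]=\frac{1}{4g_0^2}\int G^a_{\mu\nu}G^a_{\mu\nu}\,d^dx+\Gamma_q[A]\,,
\label{Gamma}
\end{equation}
where $\Gamma_q$ is the dressed loop in the field $A$.

Up to the factor $n_f/N_c$, the same diagrams form the abelian part of the generating functional of \emph{flavour} non-singlet vector currents $J^a_\mu$, with $t^a$ acting as flavour matrices.
Thus $\Gamma$ is gauge invariant.
It is finite and $\mu$-independent when $g_0$ is renormalized with the abelian $\beta$.
We conclude that $\gamma$ is given by the one-loop diagrams for~(\ref{ratio}), in which the gluon propagator is the inverse of the second variation of $\Gamma$ at $A=\Ab$.

For the abelian parts of $\ga_Q$ and of the cusp anomalous dimension, the quadratic term of $\Gamma$ suffices.
This was used in~\cite{G16,G18} to obtain several infinite or five-loop families of terms.
In our problem the cubic term is needed as well.

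\section{Anomalous dimensions at the critical point}
\label{SecCrit}

The diagrams just described have only an overall logarithmic divergence.
To extract it, we may drop the external energies and restrict the loop momentum to $p^2>\mu^2$.
As $\Gamma$ is finite and $\mu$-independent, the angular integration leaves
\begin{equation}
\log Z+(\text{finite})=\int_{\mu^2}^\infty\frac{dp^2}{p^2}\,F(a_s(p),\epsilon)
=\int_0^{a_s(\mu)}\frac{da_s}{a_s}\,\frac{F(a_s,\epsilon)}{\epsilon+\beta(a_s)}\,.
\label{logZ}
\end{equation}
Here $F$ is a series in $a_s$ whose coefficients are regular at $\epsilon=0$, and $a_s(p)$ runs according to~(\ref{conv}).

The difference $F(a_s,\epsilon)-F(a_s,-\beta)$ is divisible by $\epsilon+\beta$, so its contribution is finite.
The remainder $F(a_s,-\beta)$, expanded in $a_s$, contributes pure poles.
It therefore gives the minimal $\log Z$, and
\begin{equation}
\frac{d\log Z}{d\log\mu}=-2F\bigl(a_s,-\beta(a_s)\bigr)\,.
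\label{crit}
\end{equation}
We thus need the integrand only at the critical point
\begin{equation}
d=4+2\beta(a_s)\,,
\label{dcrit}
\end{equation}
where the coupling does not run and the vertices of $\Gamma$ are homogeneous functions of momenta.
This value of $d$ is assumed below, and all formulae are understood as series in $a_s$.
The use of the critical point for finding \MS{} anomalous dimensions is well established, see, e.g.,~\cite{BM}.

\section{Gluon propagator in a constant field}
\label{SecProp}

We use the operator technique reviewed in~\cite{NSVZ}, to first order in the field.
Let $P_\mu=-i\overline{D}_\mu$ act in the adjoint representation:
\begin{equation*}
[P_\mu,P_\nu]=i\G_{\mu\nu}\,,\qquad \G^{ab}_{\mu\nu}=-if^{abc}\,\Gb^c_{\mu\nu}\,.
\end{equation*}
The kernel of a covariant operator $R$ is the straight Wilson line from $y$ to $x$ times $\int_pe^{ip(x-y)}R(p)$.
We write this as $R\to R(p)$.
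Differentiation of the Wilson line gives
\begin{equation}
P_\mu R\to\left(p_\mu+\tfrac i2\G_{\mu\alpha}\partial_\alpha\right)R(p)\,,\qquad
RP_\mu\to\left(p_\mu-\tfrac i2\G_{\mu\alpha}\partial_\alpha\right)R(p)\,,
\label{rules}
\end{equation}
where $\partial_\alpha=\partial/\partial p_\alpha$.
No scalar is linear in $\G$, so that $f(P^2)\to f(p^2)$, and
\begin{equation}
P_\mu f(P^2)P_\nu\to p_\mu p_\nu f+\tfrac i2\G_{\mu\nu}f+iV_{\mu\nu}\,p^2f'\,,\qquad
V_{\mu\nu}=\frac{\G_{\mu\alpha}p_\alpha p_\nu-\G_{\nu\alpha}p_\alpha p_\mu}{p^2}\,.
\label{PfP}
\end{equation}

The operator $H_{\mu\nu}=P^2\delta_{\mu\nu}+2i\G_{\mu\nu}$ obeys $H_{\mu\nu}P_\nu=P_\mu P^2$ and $P_\mu H_{\mu\nu}=P^2P_\nu$.
Consequently, the operators
\begin{equation}
\begin{split}
M^{(s)}_{\mu\nu}&=(H^s)_{\mu\nu}-P_\mu(P^2)^{s-1}P_\nu\\
&\to(p^2)^{s-1}\left[p^2\delta_{\mu\nu}-p_\mu p_\nu+i\left(2s-\tfrac12\right)\G_{\mu\nu}-i(s-1)V_{\mu\nu}\right]
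\end{split}
\label{Ms}
\end{equation}
are annihilated by $P$ from both sides, and $M^{(s)}M^{(s')}=M^{(s+s')}$.
In particular, $M^{(0)}$ is the transverse projector.

Let $K_{\mu\nu}$ be the second variation of $\Gamma$ at $A=\Ab$.
Its linear term in the field is infrared finite: the integrand of
$\int d^dz\,\Ab_\rho(z)\langle J_\mu(x)J_\nu(y)J_\rho(z)\rangle$ falls as $|z|^{3-2d}$.
A constant field induces no current, and gauge invariance then requires $P_\mu K_{\mu\nu}=K_{\mu\nu}P_\nu=0$.

By homogeneity, $K=\kappa M^{(\lambda)}$ at zeroth order, with some constant $\kappa$.
At first order, $K-\kappa M^{(\lambda)}$ must be orthogonal to $p$ in both indices.
The only such tensor linear in $\G$ is $\G-V$.
We denote its coefficient by $i\kappa(\chi-\lambda)(p^2)^{\lambda-1}$, which defines a second constant $\chi$:
\begin{equation}
K_{\mu\nu}\to\kappa\,(p^2)^{\lambda-1}\left[p^2\delta_{\mu\nu}-p_\mu p_\nu
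+i\left(\chi+\lambda-\tfrac12\right)\G_{\mu\nu}+i(1-\chi)V_{\mu\nu}\right].
\label{K}
\end{equation}

The propagator in the background Landau gauge is the transverse solution of $KD=M^{(0)}$.
It is $\kappa^{-1}\left[M^{(-\lambda)}-i(\chi-\lambda)(p^2)^{-\lambda-1}(\G-V)\right]$, or
\begin{equation}
D_{\mu\nu}\to\frac{p^2\delta_{\mu\nu}-p_\mu p_\nu+i\rho\,\G_{\mu\nu}+i\sigma V_{\mu\nu}}{\kappa\,(p^2)^{d/2}}\,,\qquad
\rho=-\chi-\frac{d-1}{2}\,,\quad\sigma=\chi+1\,.
\label{D}
\end{equation}
All the multiloop information we need is now contained in $\kappa$ and $\chi$.

\section{Renormalization of the chromomagnetic operator}
\label{SecRen}

All contributions will be proportional to the integral
\begin{equation}
\ell=\int_p\frac{1}{\kappa\,(p^2)^{d/2}}=\int\frac{dp^2}{p^2}\,\hat a\,,\qquad
\hat a=\frac{1}{\kappa\,(4\pi)^{d/2}\,\Gamma(d/2)}=a_s+\cdots
\label{ahat}
\end{equation}
We start with a line of length $\tau$ without any insertion.
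The abelian part of $\log\langle W\rangle$ is $-C_F\int_0^\tau(\tau-t)D_{00}(t)\,dt$.
Its logarithmic divergence is $C_FN$, where
\begin{equation}
N=\int_0^\infty t\,D_{00}(t)\,dt=-\int_p\frac{D_{00}(p)}{(p_0-i0)^2}=(d-1)\,\ell\,.
\label{N}
\end{equation}
We have used the angular average $\overline{p^2/p_0^2}=2-d$~\cite{Lect}.
From~(\ref{crit}),
\begin{equation}
\ga_Q=-2(d-1)C_F\,\hat a\,.
\label{gQ}
\end{equation}

There are three contributions to the ratio~(\ref{ratio}).
In the first one, a gluon is exchanged across the insertion $\Gb_{ij}$.
This gives $-(C_F-C_A/2)N$ in the numerator and $-C_FN$ in the denominator, in total
\begin{equation}
\frac{d-1}{2}\,C_A\,\ell\,\Gb_{ij}\,.
\label{c1}
\end{equation}

In the second one, the two quantum fields in the commutator term $f^{abc}A^b_iA^c_j\,t^a$ are contracted with each other.
Since $f^{abc}\G^{bc}t^a=-iC_A\Gb$, we get
\begin{equation}
C_A\int_p\frac{\rho\,\Gb_{ij}+\sigma\overline{V}_{ij}}{\kappa\,(p^2)^{d/2}}\,,
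\label{c2}
\end{equation}
where $\overline{V}$ is $V$ with $\G$ replaced by $\Gb$.

In the third one, the linear term $i(P_iA_j-P_jA_i)$ is contracted with $i\int A_0\,dt$.
This vanishes at zeroth order in the field.
The derivative term of~(\ref{rules}) is a total derivative in $\vec p$, and drops out on the line.
What remains contains $p_iV_{j0}-p_jV_{i0}=-p_0V_{ij}$.
The two time orderings have opposite colour factors,
$\G^{ab}t^bt^a=-\G^{ab}t^at^b=-\frac12C_A\Gb$,
and $\int\mathrm{sign}(t)\,e^{-ip_0t}dt=2/(ip_0)$.
The contribution is
\begin{equation}
i^2\left(-\frac{C_A}{2}\right)\int_p\frac{2}{ip_0}\,\frac{-i\sigma p_0\overline{V}_{ij}}{\kappa\,(p^2)^{d/2}}
=-C_A\int_p\frac{\sigma\overline{V}_{ij}}{\kappa\,(p^2)^{d/2}}\,.
\label{c3}
\end{equation}

The terms with $\sigma$ cancel, and the sum is
$\left(\frac{d-1}{2}+\rho\right)C_A\ell\,\Gb_{ij}=-\chi\,C_A\ell\,\Gb_{ij}$.
Using~(\ref{crit}) and~(\ref{gQ}), we obtain
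\begin{equation}
\gamma=2\hat a\chi=-\frac{\ga_Q}{C_F}\,\frac{\chi}{d-1}\,.
\label{gchi}
\end{equation}

There are two simple checks.
A gauge term $\xi\kappa^{-1}P_\mu(P^2)^{-d/2}P_\nu$ in $D$ changes $N$ by $-\xi\ell$ and $\rho$ by $\xi/2$, so the sum is gauge independent.
For the tree action at $d=4$ we have $K\propto M^{(1)}$, hence $\chi=1$, and the one-loop result $\gamma=2a_s$ follows.

\section{One-loop scalar and quark diagrams}
\label{SecFree}

As a preparation for finding $\chi$, we calculate it for the loops of a free massless scalar and a free massless quark, at arbitrary $d$.
By charge conjugation, the insertions of the field into the two lines of the loop combine into
$\Tr t^a[\Gb,t^b]=T_F\G^{ab}$.
We may therefore put the adjoint field on one line and leave the other one free.
The common factor $T_F$ is omitted.
With $q=k+p$, the basic integral is
\begin{equation}
B=\int_k\frac{1}{k^2q^2}=\frac{\Gamma(1-\lambda)\Gamma^2(\lambda)}{(4\pi)^{d/2}\,\Gamma(2\lambda)}\,(p^2)^{\lambda-1}\,.
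\label{B}
\end{equation}

For the scalar, put $l=2k+p$ and $f=1/q^2$.
The rules~(\ref{rules}) give
\begin{equation*}
\begin{split}
K^S_{\mu\nu}&=-\int_k\frac{1}{k^2}\,(P+2k)_\mu\frac{1}{(P+k)^2}(P+2k)_\nu\\
&\to-\int_k\frac{1}{k^2}\left[l_\mu l_\nu f+\tfrac i2\G_{\mu\nu}f
+\tfrac i2\left(l_\nu\G_{\mu\alpha}-l_\mu\G_{\nu\alpha}\right)\partial_\alpha f\right].
\end{split}
\end{equation*}
The first term is transverse, and is fixed by its trace, in which $l^2$ can be replaced by $-p^2$.
Differentiating $\int_kl_\nu f/k^2=0$ in $p_\alpha$, we find $\int_kl_\nu\partial_\alpha f/k^2=-\delta_{\nu\alpha}B$.
Hence
\begin{equation}
K^S_{\mu\nu}\to\frac{B}{d-1}\left(p^2\delta_{\mu\nu}-p_\mu p_\nu\right)+\tfrac i2B\,\G_{\mu\nu}\,.
\label{KS}
\end{equation}

For the quark,
\begin{equation*}
K^F_{\mu\nu}=\int_k\Tr\gamma_\mu\frac{1}{\slashed P+\slashed k}\gamma_\nu\frac{1}{\slashed k}\,,\qquad
\frac{1}{\slashed P+\slashed k}\to\frac{\slashed q}{q^2}
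-\frac i2\,\frac{\G_{\alpha\beta}\,q_\rho\,\gamma_{\rho\alpha\beta}}{(q^2)^2}\,,
\end{equation*}
where $\gamma_{\rho\alpha\beta}$ is the antisymmetrized product.
The second formula is verified by applying $\slashed P+\slashed k$ according to~(\ref{rules}).
We need
\begin{align*}
&\G_{\alpha\beta}\Tr\gamma_\mu\gamma_{\rho\alpha\beta}\gamma_\nu\gamma_\sigma
=8\left(\delta_{\rho\mu}\G_{\sigma\nu}+\delta_{\rho\sigma}\G_{\nu\mu}+\delta_{\rho\nu}\G_{\mu\sigma}\right),\\
&\int_k\frac{q_\rho k_\sigma}{(q^2)^2k^2}=\frac14\,\partial_\rho(p_\sigma B)
=\frac B4\left[\delta_{\rho\sigma}+2(\lambda-1)\frac{p_\rho p_\sigma}{p^2}\right],
\end{align*}
and get
\begin{equation}
K^F_{\mu\nu}\to\frac{4\lambda B}{d-1}\left(p^2\delta_{\mu\nu}-p_\mu p_\nu\right)
+2iB\left[(2\lambda-1)\G_{\mu\nu}-(\lambda-1)V_{\mu\nu}\right].
\label{KF}
\end{equation}

Comparison of~(\ref{KS}) and~(\ref{KF}) with~(\ref{K}) gives
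\begin{equation}
\chi_S=1\,,\qquad\chi_F=1+\frac{(d-1)(d-4)}{2(d-2)}\,.
\label{chiSF}
\end{equation}
In each case the coefficients of $\G$ and of $V$ yield the same value, as gauge invariance demands.

\section{Conformal symmetry and the Bjorken sum rule}
\label{SecConf}

We shall rely on two published results.
\begin{itemize}
\item At the critical point, correlators of gauge-invariant operators in massless QCD are conformally invariant, to all orders of perturbation theory~\cite{BMMS}.
The conformal Ward identities hold for each colour structure, and so for the abelian part.
\item A conformal parity-even correlator of three conserved currents which is proportional to $f^{abc}$ contains, at separated points and in any $d$, two independent structures~\cite{OP}.
\end{itemize}
At separated points, the cubic vertex of $\Gamma$ is such a correlator (Sect.~\ref{SecCol}).
For the one-loop background-field vertex at $d=4$, the decomposition into the two structures was found in~\cite{FGJR}.

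The structures can be distinguished by the operator product expansion.
The product $J^a_\mu J^b_\nu$ at a large momentum $q$ contains the term $f^{abc}C_{\mu\nu\rho}(q)J^c_\rho$.
After a normalization factor common to all theories is removed, the Ward identities read
$q_\mu C_{\mu\nu\rho}=\delta_{\nu\rho}$, $q_\nu C_{\mu\nu\rho}=\delta_{\mu\rho}$.
They leave one of the four tensor coefficients free:
\begin{equation}
C_{\mu\nu\rho}=\frac{1}{q^2}\left[q_\mu\delta_{\nu\rho}+q_\nu\delta_{\mu\rho}
-U\delta_{\mu\nu}q_\rho-(1-U)\frac{q_\mu q_\nu q_\rho}{q^2}\right].
\label{OPE}
\end{equation}
For free quarks, the symmetric part of $\gamma_\mu\slashed q\gamma_\nu/q^2$ gives $U=1$.
For free scalars, $\delta_{\mu\nu}$ occurs only in the seagull term, which is symmetric in $a$, $b$; so $U=0$.
In four-dimensional QCD, the $\delta_{\mu\nu}$ term defines the structure function $F_1$, and $U$ is the coefficient function of the unpolarized Bjorken sum rule~\cite{Bj},
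$\int_0^1\left(F_1^{\bar\nu p}-F_1^{\nu p}\right)dx$.
Below, $U$ denotes the abelian part of this coefficient function at the dimension~(\ref{dcrit}).

The two free correlators have different $U$, and hence form a basis.
Let $\Gamma_S$ and $\Gamma_F$ be the free-loop functionals.
We can choose constants $w_S$, $w_F$ so that the cubic vertex of
$\Gamma-w_S\Gamma_S-w_F\Gamma_F$ vanishes at separated points.

This difference has no contact terms either.
A term with two coinciding points would require a local operator of dimension at most $2(d-1)-d=d-2$ which correlates with the third current.
But only a current and its derivatives do so, and their dimensions are at least $d-1$.
A term with three coinciding points would be a polynomial in momenta, of the non-integer degree $d-3$.
Thus the cubic vertex of the difference is zero, and by gauge invariance so is the quadratic one.

It follows that $K=w_SK^S+w_FK^F$, that is,
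\begin{equation}
\kappa=w_S\kappa_S+w_F\kappa_F\,,\qquad
\kappa\chi=w_S\kappa_S\chi_S+w_F\kappa_F\chi_F\,.
\label{lin}
\end{equation}
When two of its points approach each other, the three-current correlator becomes~(\ref{OPE}) times the two-current one, which is proportional to $\kappa$.
So $\kappa U$ is also linear in the correlator, and $\kappa U=w_F\kappa_F$.
Eliminating $w_{S,F}$, we find
\begin{equation}
\chi=(1-U)\chi_S+U\chi_F=1+\frac{(d-1)(d-4)}{2(d-2)}\,U\,.
\label{chi}
\end{equation}
Substitution into~(\ref{gchi}), with $d=4+2\beta$, gives our main result:
\begin{equation}
\boxed{\;\gamma=-\frac{\ga_Q}{C_F}\left[\frac{1}{3+2\beta}+\frac{\beta\,U}{2(1+\beta)}\right]\;}
\label{main}
\end{equation}
It holds to all orders in $\alpha_s$, for all colour structures $C_AC_F^j(T_Fn_f)^k$ in $\ga_m$.

The idea of fixing a conformal three-current correlator by a sum rule is due to Crewther~\cite{Cr}.
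His relation, extended to QCD in~\cite{BK}, concerns the axial--vector--vector correlator and the polarized Bjorken sum rule.

\section{Sum rule at the critical point}
\label{SecU}

The coefficient~(\ref{OPE}) can be extracted from the Compton amplitude on a quark with zero momentum~\cite{GLT}, normalized to $\gamma_\mu\slashed q\gamma_\nu/q^2$ at tree level.
Take a null vector $z$, contract the amplitude with $z_\mu z_\nu$, and calculate $\frac14\Tr$ with $\slashed z$.
According to~(\ref{OPE}), this gives $-(1-U)(z\cdot q)^3/(q^2)^2$.

Any diagram in which a current is adjacent to an external leg drops out, because $\slashed z\slashed z=0$.
Among the diagrams with one full gluon propagator, only the box survives.
The $k_\alpha k_\beta$ part of the propagator drops out for the same reason.
The trace is
\begin{equation*}
\tfrac14\Tr\slashed z\gamma_\alpha\slashed k\slashed z(\slashed k+\slashed q)\slashed z\slashed k\gamma_\alpha
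=-4(d-2)\,(z\cdot k)^2\,z\cdot(k+q)\,.
\end{equation*}
After the Feynman parametrization, $z^2=0$ allows us to replace $k\to-xq$ in the numerator:
\begin{equation*}
\int_k\frac{(z\cdot k)^2\,z\cdot(k+q)}{\kappa\,(k^2)^{d/2+1}(k+q)^2}
=\frac{(z\cdot q)^3}{(q^2)^2}\,\frac{\int_0^1(1-x)^{d/2-1}dx}{\kappa\,(4\pi)^{d/2}\,\Gamma(d/2+1)}
=\frac{(z\cdot q)^3}{(q^2)^2}\,\frac{4\hat a}{d^2}\,.
\end{equation*}
Therefore, to all orders in $T_Fn_fa_s$,
\begin{equation}
U=1-\frac{16(d-2)}{d^2}\,C_F\hat a+\mathcal{O}(C_F^2)\,.
\label{U1}
\end{equation}

It is convenient to introduce
\begin{equation}
X=T_Fn_fa_s\,,\qquad Y=C_Fa_s\,.
\end{equation}
The two-loop $\ga_Q$ and~(\ref{gQ}) give $\hat a=a_s\left(1-\frac89X+\cdots\right)$.
Also, $16(d-2)/d^2=2+\mathcal{O}(\epsilon^2)$, so~(\ref{U1}) fixes the $XY$ term of $U$.
The terms without $n_f$ are the four-dimensional ones, because $\beta=0$ at $n_f=0$.
They are known at two and three loops~\cite{LTV} (see~\cite{KM} for a compilation).
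Altogether,
\begin{equation}
U=1-2Y+11Y^2+(1120\zeta_5-752\zeta_3-313)Y^3+\tfrac{16}{9}XY+\cdots
\label{U}
\end{equation}

The last coefficient can be checked.
With the free gluon propagator, the same box gives $-2Y(1+2\epsilon+\cdots)$.
The four-dimensional two-loop term is $\frac{64}{9}XY$~\cite{LTV}.
At $\epsilon=\frac43X$ they add up to $\frac{64}{9}-\frac{16}{3}=\frac{16}{9}$.

\section{Four and five loops}
\label{Sec45}

In this Section the series in $X$ and $Y$ are truncated to monomials which divide $XY^3$ or $X^2Y$.
The required terms of the $\beta$ function~\cite{GKLS} and of $\ga_Q=-6C_Fa_sh$~\cite{G16,G18} are
\begin{align}
\beta={}&X\left(-\tfrac43-4Y+2Y^2+46Y^3\right)+\tfrac{44}{9}X^2Y\,,
\label{beta}\\
h={}&1+X\Bigl[-\tfrac{16}{9}+(16\zeta_3-17)Y
-\left(160\zeta_5-\tfrac{296}{3}\zeta_3-\tfrac{280}{9}\right)Y^2
\nonumber\\
&\qquad\quad+(2240\zeta_7-1960\zeta_5-104\zeta_3-5)Y^3\Bigr]
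\nonumber\\
&+X^2\left[-\tfrac{80}{81}+\left(32\zeta_4-64\zeta_3+\tfrac{1648}{81}\right)Y\right].
\label{h}
\end{align}
The relation~(\ref{main}) becomes $\gamma=2a_shr$, where, from~(\ref{U}) and~(\ref{beta}),
\begin{equation}
\begin{split}
r={}&1+\beta\left(\tfrac32U-\tfrac23\right)+\beta^2\left(\tfrac49-\tfrac32U\right)\\
={}&1+X\left[-\tfrac{10}{9}+\tfrac23Y-\tfrac{25}{3}Y^2
-\left(2240\zeta_5-1504\zeta_3-\tfrac{1777}{3}\right)Y^3\right]
-X^2\left[\tfrac{152}{81}+\tfrac{146}{27}Y\right].
\end{split}
\label{r}
\end{equation}
The product starts as
\begin{equation*}
hr=1-\tfrac{26}{9}X+\left(16\zeta_3-\tfrac{49}{3}\right)XY-\tfrac89X^2+\cdots
\end{equation*}
This reproduces all of~(\ref{known}), which was obtained in~\cite{GMPS} by a three-loop on-shell calculation.
The $XY$ term depends on the one-loop correction to the sum rule, and so tests the argument of Sect.~\ref{SecConf}.

Write $\gamma=\sum_L\gamma^{(L)}a_s^L$.
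The next terms of the product give the four-loop coefficient
\begin{equation}
\begin{split}
\gamma^{(4)}={}&\left(-320\zeta_5+\frac{592}{3}\zeta_3+\frac{410}{9}\right)C_F^2T_Fn_f\\
&+\left(64\zeta_4-\frac{1472}{9}\zeta_3+\frac{5288}{81}\right)C_F(T_Fn_f)^2
+\frac{256}{27}\zeta_3\,(T_Fn_f)^3\,.
\end{split}
\label{g4}
\end{equation}
The first two terms are new.
The last one, added for completeness, is known from~\cite{GN} and is rederived in the next Section.
At five loops, the term linear in $n_f$ is
\begin{equation}
\gamma^{(5)}\Big|_{n_f}=\left(4480\zeta_7-8400\zeta_5+2800\zeta_3+\frac{3524}{3}\right)C_F^3T_Fn_f\,.
\label{g5a}
\end{equation}

\section{Large-$n_f$ terms to all orders}
\label{SecLarge}

Now we keep all powers of $u=\frac43X$, and expand to first order in $Y$.
Define
\begin{equation}
\phi(u)=\frac{\Gamma(4-2u)}{6\,\Gamma(1+u)\,\Gamma^3(2-u)}
=1-\tfrac23u-u^2+\left(2\zeta_3-\tfrac43\right)u^3+\cdots
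\label{phi}
\end{equation}
The large-$n_f$ $\beta$ function of QED~\cite{PP} (see also~\cite{G16}) places the critical point at
$\epsilon=u+Ye(u)+\mathcal{O}(Y^2)$, with
\begin{equation}
\begin{split}
e(u)&=\int_0^u\frac{2(1+s)(1-2s)(3-2s)}{2-s}\,\phi(s)\,ds\\
&=3u-\tfrac{11}{4}u^2-\tfrac{77}{36}u^3+\left(\tfrac32\zeta_3+\tfrac{107}{96}\right)u^4+\cdots
\end{split}
\label{e}
\end{equation}

The constant $\kappa$ is the normalization of the two-current correlator at the critical point.
The free loop~(\ref{KF}), multiplied by $T_Fn_f$, gives $\hat a=a_s\,\epsilon\,\phi(\epsilon)/u$.
The first correction to the correlator was calculated for arbitrary $d$ in~\cite{GTK}, Eqs.~(1.5) and~(1.7).
In our notation it multiplies $\kappa$ by $1+C_F\hat a\,j(\epsilon)$, where
\begin{equation}
\begin{split}
j(u)&=2(1-u)\left[3\psi'(1)-3\psi'(2-u)-\frac{2(3-2u)}{(2-u)^2}\right]\\
&=3+(8-12\zeta_3)u+\left(\tfrac{27}{4}+12\zeta_3-18\zeta_4\right)u^2
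+\left(\tfrac{25}{4}+18\zeta_4-24\zeta_5\right)u^3+\cdots
\end{split}
\label{j}
\end{equation}
Together with~(\ref{chi}) and~(\ref{U1}), this gives, up to $\mathcal{O}(Y^2)$,
\begin{equation}
\hat a=a_s\,\frac{\epsilon\,\phi(\epsilon)}{u}\bigl[1-Y\phi(u)j(u)\bigr]\,,\qquad
\chi=\frac{(2-\epsilon)(1-2\epsilon)}{2(1-\epsilon)}+Y\,\frac{4u(3-2u)}{(2-u)^2}\,\phi(u)\,.
\label{achi}
\end{equation}
When inserted into~(\ref{gQ}), this $\hat a$ reproduces the three-, four- and five-loop terms of $\ga_Q$ at next-to-leading order in $1/n_f$, which were obtained in~\cite{G16} by a different method.

Expanding $\gamma=2\hat a\chi$ around $\epsilon=u$, we arrive at
\begin{equation}
\begin{split}
&\gamma=2a_s\left[m_0(u)+C_Fa_s\,m_1(u)+\mathcal{O}(Y^2)\right],\\
&m_0=\frac{(2-u)(1-2u)}{2(1-u)}\,\phi\,,\qquad
m_1=\frac{e}{u}\,\frac{d(um_0)}{du}-\phi\,m_0\,j+\frac{4u(3-2u)}{(2-u)^2}\,\phi^2\,.
\end{split}
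\label{allorders}
\end{equation}
The function $m_0=1-\frac{13}{6}u-\frac12u^2+2\zeta_3u^3+\cdots$ is the large-$\beta_0$ result of~\cite{GN}.
The function $m_1$ is new.
It generates the terms $C_AC_F(T_Fn_f)^{L-2}a_s^L$ of $\ga_m$ for every $L$.

The three terms of $m_1$ expand as
\begin{align*}
\frac eu\frac{d(um_0)}{du}&=3-\tfrac{63}{4}u+\tfrac{95}{18}u^2
+\left(\tfrac{51}{2}\zeta_3+\tfrac{12535}{864}\right)u^3+\cdots\,,\\
-\phi\,m_0\,j&=-3+\left(12\zeta_3+\tfrac12\right)u
+\left(18\zeta_4-46\zeta_3+\tfrac{193}{12}\right)u^2\\
&\qquad+\left(24\zeta_5-69\zeta_4+\tfrac{64}{3}\zeta_3+\tfrac{707}{72}\right)u^3+\cdots\,,\\
\frac{4u(3-2u)}{(2-u)^2}\,\phi^2&=3u-3u^2-\tfrac{23}{4}u^3+\cdots\,,
\end{align*}
and their sum is
\begin{equation}
\begin{split}
m_1={}&\left(12\zeta_3-\tfrac{49}{4}\right)u
+\left(18\zeta_4-46\zeta_3+\tfrac{661}{36}\right)u^2\\
&+\left(24\zeta_5-69\zeta_4+\tfrac{281}{6}\zeta_3+\tfrac{16051}{864}\right)u^3+\cdots
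\end{split}
\label{m1}
\end{equation}
The constant term cancels, as it must, because the two-loop $\ga_m$ has no $C_AC_F$ term.
The $u$ and $u^2$ terms agree with~(\ref{known}) and~(\ref{g4}).
The $u^3$ term gives a second new five-loop coefficient:
\begin{equation}
\gamma^{(5)}\Big|_{n_f^3}=\left(\frac{1024}{9}\zeta_5-\frac{2944}{9}\zeta_4
+\frac{17984}{81}\zeta_3+\frac{64204}{729}\right)C_F(T_Fn_f)^3\,.
\label{g5b}
\end{equation}

\section{Conclusion}
\label{SecConc}

By~(\ref{main}), the $L$-loop term of $\ga_m$ linear in $C_A$ requires no vertex calculation.
It follows from the abelian parts of $\ga_Q$ at $L$ loops, of $\beta$ at $L-1$ loops, and of the $d$-dimensional Bjorken coefficient function at $L-2$ loops.
The explicit new results are~(\ref{g4}), (\ref{g5a}), (\ref{allorders}) and~(\ref{g5b}).

The full four-loop $\ga_m$ remains unknown.
Its terms with higher powers of $C_A$ or with higher invariants involve gluon vertices with four or more legs, which conformal symmetry does not fix.
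At five loops, the only term linear in $C_A$ still missing is $C_AC_F^2(T_Fn_f)^2$.
To obtain it from~(\ref{main}), one needs the corresponding term of $\ga_Q$ and the $\mathcal{O}(\epsilon)$ part of the two-loop sum rule.

\end{document}
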